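\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E_2}

\begin{document}

\title{$R$-groups and roots of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A representation of a reductive $p$-adic group induced from a discrete series decomposes according to a finite group, its Knapp--Stein $R$-group. Arthur \cite{Art1} predicted that this group can be recovered from the Langlands parameter. Ban and Goldberg \cite{BG1} proved the prediction for split classical groups, granting the M\oe glin--Tadi\'c description of the discrete series. We give a short proof of their theorem, under the same assumptions, in which neither of the two $R$-groups is computed.

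Let $F$ be a nonarchimedean local field of characteristic zero, and $G$ the group of $F$-points of a quasi-split reductive group. Let $P=MN$ be a parabolic subgroup, $A$ the split component of $M$, and $W=N_G(A)/M$. Take $\pi$ in the set $\E(M)$ of discrete series of $M$. We allow $G=O(2n,F)$, with the conventions of \cite{GH}: there $A$ is the split component of a Levi subgroup $M^0$ of $G^0=SO(2n,F)$, we have $M=Z_G(A)$, and the Plancherel measures of $\pi$ are those of an irreducible constituent of $\pi|_{M^0}$.

Let $\Delta'$ be the set of reduced roots $\alpha$ of $A$ in $P$ for which the rank one Plancherel measure $\mu_\alpha(\pi)$ is zero. Each $\alpha\in\Delta'$ has a reflection $w_\alpha$ in the stabilizer $W(\pi)$ of $\pi$ in $W$. These reflections generate a subgroup $W'$. The Knapp--Stein $R$-group $R(\pi)$ is the stabilizer of $\Delta'$ in $W(\pi)$.

\begin{theorem}[Harish-Chandra, Silberger \cite{Sil1,Sil2}; Goldberg--Herb \cite{GH} for $O(2n,F)$]\label{KS}
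We have $W(\pi)=R(\pi)\ltimes W'$, and the commuting algebra of $\Ind_P^G(\pi)$ has dimension $|R(\pi)|$.
\end{theorem}

Now let $\varphi$ be the $L$-parameter of $\pi$, viewed as a parameter for $G$, and let $S_\varphi$ be the centralizer of its image in $\hat G$. Let $W_\varphi$ and $W_\varphi^0$ be the Weyl groups of $S_\varphi$ and of its identity component $S_\varphi^0$, relative to a maximal torus of $S_\varphi^0$. Both are identified with subgroups of $W$, and the Arthur $R$-group is
\[
R_{\varphi,\pi}=(W_\varphi\cap W(\pi))/(W_\varphi^0\cap W(\pi)).
\]

\begin{conjecture}[Arthur]
The groups $R(\pi)$ and $R_{\varphi,\pi}$ are isomorphic.
\end{conjecture}

Real groups were treated by Shelstad \cite{Shel}, and certain $p$-adic principal series by Keys \cite{Keys}. Ban and Zhang \cite{BZ} settled $SO(2n+1,F)$, and Goldberg \cite{G3} considered supercuspidal $\pi$. The proof in \cite{BG1} for $Sp(2n,F)$, $SO(2n+1,F)$ and $O(2n,F)$ calculates the two sides separately. It determines $S_\varphi$ as a group, takes $R(\pi)$ from Goldberg's classification \cite{G1}, and handles $O(2n,F)$ by a case analysis based on \cite{G2}. Both sides turn out to be elementary $2$-groups, of the same rank. The conjecture for quasi-split classical groups is also obtained, by global methods, in the course of the endoscopic classification \cite{Art2,Mok}.

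We show instead that $W_\varphi=W(\pi)$ and $W_\varphi^0=W'$. The first equality is a remark about permuting subspaces. For the second we only need the roots of $S_\varphi^0$, and these can be read off from the decomposition of a symmetric or exterior square. One argument serves for all the groups. It uses neither the structure of $S_\varphi$ nor the results of \cite{G1,G2}, and the formula $R(\pi)\cong\Z_2^d$ comes out as a consequence.

The idea of comparing reflections is not new. It underlies \cite{Shel}, \cite{Keys} and \cite[\S7]{Art1}. Its closest use is in \cite{BG2}, where Ban and Goldberg reduce the conjecture for odd $GSpin$ groups to maximal Levi subgroups, and then appeal to $L$-functions and the tempered $L$-packet conjecture. Here the rank one input is Lemma~\ref{parity}. That statement belongs to the M\oe glin--Tadi\'c theory (see the introduction of \cite{Tad}) and is taken as known in \cite{BG1}. We prove it in half a page, so that the classification of discrete series is not used either. The method, counting zeros of Plancherel measures along the supercuspidal support, is borrowed from \cite{Moe,MT}.

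Section 2 fixes the notation and the assumptions, and lists the standard facts we quote. In Section 3 we find $W_\varphi$ and the roots of $S_\varphi^0$. Section 4 contains the rank one lemma, and Section 5 the theorem. In Section 6 we observe that the same proof applies to unitary groups.

\section{Preliminaries}

\subsection{Notation}

Let $G=G_n$ be one of the split groups $Sp(2n,F)$, $SO(2n+1,F)$, $O(2n,F)$. Its dual $\hat G$ is $SO(2n+1,\C)$, $Sp(2n,\C)$, $O(2n,\C)$, respectively. Put $Q=\Sym^2$ if $G=SO(2n+1,F)$, and $Q=\wedge^2$ otherwise. If $V$ is the standard representation of $\hat G$, then the adjoint representation is $\hat{\mathfrak g}\cong Q(V)$.

We write $\times$ and $\rtimes$ for normalized parabolic induction in general linear and classical groups, and $\nu=|\det|$. Every discrete series of a general linear group is of the form $\delta(\rho,a)$, the irreducible subrepresentation of $\nu^{(a-1)/2}\rho\times\cdots\times\nu^{-(a-1)/2}\rho$, with $\rho$ unitary supercuspidal. A product $\delta\times\delta'$ of discrete series is irreducible \cite{Zel}. The parameter of $\delta=\delta(\rho,a)$ is the irreducible representation $\varphi_\delta=\varphi_\rho\otimes S_a$ of $W_F'=W_F\times SL(2,\C)$, where $\dim S_a=a$. The map $\delta\mapsto\varphi_\delta$ is injective and commutes with duality \cite{HT,Hen1}.

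Throughout,
\[
M=GL(n_1,F)\times\cdots\times GL(n_r,F)\times G_m,\qquad
\pi=\delta_1\otimes\cdots\otimes\delta_r\otimes\sigma\in\E(M).
\]
For $O(2n,F)$ we have $m\neq1$, since $SO(2,F)$ counts as $GL(1,F)$. Let $J=\{\pm1,\dots,\pm r\}$, and let $e_1,\dots,e_r$ be the coordinates on $A=(F^\times)^r$. Set $e_{-i}=-e_i$, $n_{-i}=n_i$ and $\delta_{-i}=\tilde\delta_i$. Every root of $A$ has one of the forms $e_i-e_j$, $e_i$, $2e_i$, with $i,j\in J$ and $i\ne\pm j$.

The group $W$ consists of the permutations $w$ of $J$ with $w(-i)=-w(i)$ and $n_{w(i)}=n_i$. It acts orthogonally on $\bigoplus_{i>0}\mathbb Re_i$. Each $w$ has a representative commuting with $G_m$, and $g\mapsto\delta({}^tg^{-1})$ is equivalent to $\tilde\delta$. Hence
\begin{equation}\label{stab}
W(\pi)=\{w\in W\mid \delta_{w(i)}\cong\delta_i\text{ for all }i\in J\}.
\end{equation}

\subsection{Jordan blocks}

Following \cite{MT}, $\Jord(\sigma)$ is the set of pairs $(\rho,a)$, with $\rho$ self-dual supercuspidal and $a\geq1$, that satisfy two conditions:
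\begin{enumerate}
\item[(J-1)] $a$ is even if and only if $L(s,\rho,Q)$ has a pole at $s=0$;
\item[(J-2)] $\delta(\rho,a)\rtimes\sigma$ is irreducible.
\end{enumerate}

\begin{lemma}\label{type}
Let $\delta=\delta(\rho,a)$. Then $Q(\varphi_\delta)$ has a nonzero invariant if and only if $\delta$ is self-dual and {\rm(J-1)} fails.
\end{lemma}

\begin{proof}
By Schur's lemma, $\varphi_\delta\otimes\varphi_\delta$ has no invariants unless $\delta$ is self-dual. In that case it has one invariant line, which is either symmetric or alternating. This line is of the same kind as the one for $\varphi_\rho$ if $a$ is odd, and of the other kind if $a$ is even. Finally, $L(s,\rho,Q)=L(s,Q(\varphi_\rho))$ by Henniart \cite{Hen2}, and this function has a pole at $0$ exactly when $Q(\varphi_\rho)$ has a nonzero invariant.
\end{proof}

\subsection{Assumptions}

We make the two assumptions of \cite{BG1}. The first is the basic assumption of \cite{MT}.

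\begin{enumerate}
\item[(BA)] Let $\tau$ be an irreducible supercuspidal representation of some $G_l$, and let $\rho$ be self-dual supercuspidal. For real $x$, the representation $\nu^x\rho\rtimes\tau$ reduces exactly when $x=\pm(a_0+1)/2$. Here $a_0$ is the largest $a$ with $(\rho,a)\in\Jord(\tau)$. If there is no such $a$, then $a_0=0$ when $L(s,\rho,Q)$ has a pole at $0$, and $a_0=-1$ when it does not.
\item[(L)] The $L$-parameter of $\sigma$ is $\varphi_\sigma=\bigoplus_{(\rho,a)\in\Jord(\sigma)}\varphi_\rho\otimes S_a$.
\end{enumerate}

In every case $a_0$ has the parity required by (J-1). So (BA) has the following consequence, which is all we use of it:
\begin{equation}\label{BA}
\text{if $(\rho,a)$ fails (J-1), then $\nu^x\rho\rtimes\tau$ is irreducible for all $x\in\tfrac{a-1}2+\Z$.}
\end{equation}

\subsection{Plancherel measures}

Let $\mu(s,\delta\otimes\sigma)$ be the Plancherel measure attached to $\nu^s\delta\rtimes\sigma$. If the group induced to is $O(2,F)$, there is no root and we set $\mu=1$. Let $\mu^{GL}(\delta\otimes\delta')$ be the Plancherel measure attached to $\delta\times\delta'$. We write $\ord$ for the order of vanishing at $s=0$, counting poles negatively. We use four standard facts.

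\begin{enumerate}
\item[(P1)] Let $\delta,\delta',\sigma$ be discrete series. Then $\ord\mu(s,\delta\otimes\sigma)$ is $0$ or $2$. It is $2$ if and only if $\delta\cong\tilde\delta$ and $\delta\rtimes\sigma$ is irreducible. Also, $\mu^{GL}(\delta\otimes\delta')=0$ if and only if $\delta\cong\delta'$.

\item[(P2)] Let $\rho,\tau$ be unitary supercuspidal and $x$ real. If $\nu^x\rho\rtimes\tau$ is irreducible, then $\mu(s,\rho\otimes\tau)$ has no pole at $s=x$.

\item[(P3)] For supercuspidal $\rho,\rho'$, the order of $\mu^{GL}(\nu^s\rho\otimes\rho')$ is $2$ if $\rho'\cong\rho$, is $-1$ if $\rho'\cong\nu^{\pm1}\rho$, and is $0$ otherwise.

\item[(P4)] Suppose that an irreducible representation of $M^0$ embeds in one induced from a supercuspidal representation $\omega$ of a Levi subgroup $L$. Then, as a function of an unramified twist, its Plancherel measure is a nonzero constant times $\prod_\beta\mu_\beta(\omega)$, where $\beta$ runs over the reduced roots in $N$ of the split component of $L$.
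\end{enumerate}

The first sentence of (P1), and (P2) for connected groups, are due to Harish-Chandra; see \cite[\S5.4]{Sil1} and \cite[IV, V]{Wal}. The rest of (P1) is Theorem~\ref{KS} for maximal Levi subgroups. For (P3) see \cite{Sh}, and for (P4) see \cite[IV.3, V.2]{Wal}.

To get (P2) for an even orthogonal group, we may assume $x\neq0$, by (P1). If $\nu^x\rho\rtimes\tau$ is irreducible, its restriction to $G^0$ is semisimple. This restriction contains the representation of $G^0$ induced from $\nu^x\rho\otimes\tau_0$, where $\tau_0$ is a constituent of $\tau|_{G_l^0}$. The latter representation is a standard module or the dual of one, so it is indecomposable. It is therefore irreducible, and the connected case applies.

\section{Centralizers}

The parameter $\varphi$ of $\pi$ acts on
\[
V=V_0\oplus\bigoplus_{i\in J}V_i,
\]
by $\varphi_\sigma$ on $V_0$ and by $\varphi_{\delta_i}$ on $V_i$. The bilinear form on $V$ pairs $V_i$ with $V_{-i}$, including $i=0$, and all other pairs of summands are orthogonal. Let $T\cong(\C^\times)^r$ be the connected center of $\hat M$. We use $e_i$ also for the character by which $T$ acts on $V_i$. The normalizer of $T$ permutes the $V_i$, $i\in J$, and this gives the usual identification of $N_{\hat G}(T)/\hat M$ with $W$. The group $S_\varphi$ is reductive and contains $T$.

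\begin{lemma}\label{dual}
The torus $T$ is maximal in $S_\varphi^0$, and $W_\varphi=W(\pi)$. Every root of $S_\varphi^0$ has one of the forms $e_i-e_j$ $(i\neq\pm j)$, $e_i$, $2e_i$. Moreover, writing $\delta_i=\delta(\rho_i,a_i)$:
\begin{enumerate}
\item[(i)] $e_i-e_j$ is a root if and only if $\delta_i\cong\delta_j$;
\item[(ii)] $e_i$ is a root if and only if $(\rho_i,a_i)\in\Jord(\sigma)$;
\item[(iii)] $2e_i$ is a root if and only if $\delta_i\cong\tilde\delta_i$ and $(\rho_i,a_i)$ fails {\rm(J-1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra of $S_\varphi$ is the space of $W_F'$-invariants in $Q(V)$. For any direct sum,
\begin{equation}\label{square}
Q\Big(\bigoplus_k U_k\Big)=\bigoplus_kQ(U_k)\oplus\bigoplus_{k<l}U_k\otimes U_l.
\end{equation}
So the weights of $T$ on $Q(V)$, and their weight spaces, are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
0& e_i-e_j& e_i&2e_i\\ \hline
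Q(V_0)\oplus\bigoplus_{i>0}V_i\otimes V_{-i}& V_i\otimes V_{-j}& V_i\otimes V_0& Q(V_i).
\end{array}
\]
By (L), $V_0$ is a sum of inequivalent self-dual irreducible representations satisfying (J-1). Hence $Q(V_0)$ has no invariants, by \eqref{square} and Lemma~\ref{type}. The invariants of weight $0$ therefore have dimension $r=\dim T$, and $T$ is maximal. Taking invariants in the other three columns gives (i) by Schur's lemma, (ii) by (L), and (iii) by Lemma~\ref{type}.

An element of $N_{S_\varphi}(T)$ with image $w$ maps each $V_i$ equivariantly onto $V_{w(i)}$. So $w\in W(\pi)$, by \eqref{stab}. Conversely, given $w\in W(\pi)$, choose equivariant isomorphisms $V_i\to V_{w(i)}$ for $i>0$. Together with their inverse transposes $V_{-i}\to V_{-w(i)}$ and the identity of $V_0$, they define an isometry $g$ of $V$ that commutes with $\varphi$ and induces $w$ on $T$. One of $\pm g$ lies in $\hat G$, so $w\in W_\varphi$.
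\end{proof}

\section{Maximal Levi subgroups}

\begin{lemma}\label{parity}
Let $\sigma\in\E(G_m)$, and let $\rho$ be self-dual supercuspidal. If $(\rho,a)$ fails {\rm(J-1)}, then $\delta(\rho,a)\rtimes\sigma$ is irreducible.
\end{lemma}

\begin{proof}
Choose supercuspidal representations $\tau_1,\dots,\tau_k$ of general linear groups, and $\tau$ of some $G_l$, with $\sigma\hookrightarrow\tau_1\times\cdots\times\tau_k\rtimes\tau$. Let $c(x)$ be the number of terms equivalent to $\nu^x\rho$ in the list $\tau_1,\dots,\tau_k,\tilde\tau_1,\dots,\tilde\tau_k$. Then $c(-x)=c(x)$.

Put $b=(a-1)/2$ and $I=\{-b,-b+1,\dots,b\}$. By (P4), $\mu(s,\delta(\rho,a)\otimes\sigma)$ is a nonzero constant times $\mu_1\mu_2\mu_3$, where
\begin{align*}
\mu_1&=\prod_{x\in I}\mu(s+x,\rho\otimes\tau),\\
\mu_2&=\prod_{x,y\in I,\ x<y}\mu^{GL}(\nu^{s+x}\rho\otimes\nu^{-s-y}\rho),\\
\mu_3&=\prod_{x\in I}\prod_{j=1}^k\mu^{GL}(\nu^{s+x}\rho\otimes\tau_j)\,\mu^{GL}(\nu^{s+x}\rho\otimes\tilde\tau_j).
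\end{align*}

By \eqref{BA} and (P2), no factor of $\mu_1$ has a pole at $s=0$. If $a$ is odd, the factor with $x=0$ has a double zero, by \eqref{BA} and (P1).

In $\mu_2$ there are $\lfloor a/2\rfloor$ pairs with $x+y=0$, and $2\lfloor(a-1)/2\rfloor$ pairs with $x+y=\pm1$. By (P3), $\ord\mu_2$ is $2$ for even $a$ and $0$ for odd $a$. Thus $\ord\mu_1\mu_2\geq2$ in both cases.

By (P3) again,
\[
\ord\mu_3=\sum_{x\in I}\big(2c(x)-c(x-1)-c(x+1)\big)=2c(b)-2c(b+1).
\]
Adding, and using the upper bound in (P1), we obtain
\begin{equation}\label{ineq}
2\ \geq\ \ord\mu(s,\delta(\rho,a)\otimes\sigma)\ \geq\ 2+2c(b)-2c(b+1).
\end{equation}
So $c(b)\leq c(b+1)$. The same applies to $a+2,a+4,\dots$, which also fail (J-1). Hence
\[
0\leq c(b)\leq c(b+1)\leq c(b+2)\leq\cdots.
\]
Since $c$ has finite support, all these numbers are zero. The order in \eqref{ineq} is therefore $2$, and (P1) gives the irreducibility.
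\end{proof}

\section{$R$-groups of discrete series}

\begin{theorem}\label{main}
Let $G$ be $Sp(2n,F)$, $SO(2n+1,F)$ or $O(2n,F)$, and assume {\rm(BA)} and {\rm(L)}. Let $M$ be a standard Levi subgroup, and let $\pi\in\E(M)$ have $L$-parameter $\varphi$. Then $W_\varphi=W(\pi)$ and $W_\varphi^0=W'$. In particular,
\[
R_{\varphi,\pi}=W(\pi)/W'\cong R(\pi).
\]
\end{theorem}

\begin{proof}
The first equality is in Lemma~\ref{dual}. The group $W_\varphi^0$ is generated by the reflections in the roots of $S_\varphi^0$, and $W'$ by the reflections in the elements of $\Delta'$. A reflection in $W$ is orthogonal, so it depends only on the line through the root. It is thus enough to show that the two sets of roots determine the same lines.

Consider the line through $e_i-e_j$, with $i\neq\pm j$. Its Plancherel measure is $\mu^{GL}(\delta_i\otimes\delta_j)$. By (P1) this vanishes exactly when $\delta_i\cong\delta_j$, which is the condition in Lemma~\ref{dual}(i).

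Consider the line through $e_i$. Its Plancherel measure is $\mu(0,\delta_i\otimes\sigma)$. By (P1) this vanishes exactly when $\delta_i$ is self-dual and $\delta_i\rtimes\sigma$ is irreducible. If $\delta_i$ is not self-dual, the line meets neither set of roots. Suppose that $\delta_i=\delta(\rho_i,a_i)$ is self-dual.

If (J-1) holds, then $2e_i$ is not a root of $S_\varphi^0$, and $e_i$ is a root exactly when $(\rho_i,a_i)\in\Jord(\sigma)$. By the definition of $\Jord(\sigma)$, this means that $\delta_i\rtimes\sigma$ is irreducible.

If (J-1) fails, then $2e_i$ is a root of $S_\varphi^0$, and $\delta_i\rtimes\sigma$ is irreducible by Lemma~\ref{parity}.

So the lines agree and $W_\varphi^0=W'$. The last assertion follows from Theorem~\ref{KS}.
\end{proof}

The common group is now easy to write down. Sort $\delta_1,\dots,\delta_r$ into classes up to equivalence and duality. By \eqref{stab}, $W(\pi)$ is a product of Weyl groups, of type $A$ for each class that is not self-dual and of type $B$ for each self-dual class. The subgroup $W'$ is the same product, except that type $B$ is replaced by its index two subgroup of type $D$ whenever $\delta_i\rtimes\sigma$ is reducible. If this happens for $d$ classes, then $R(\pi)\cong\Z_2^d$, as in \cite{G1,BG1}.

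\section{Unitary groups}

Ban and Goldberg also consider unitary groups, in a separate section of \cite{BG1}. The proof above covers these as well.

Let $E/F$ be quadratic, and fix $\theta\in W_F\setminus W_E$. Let $G_n$ be the quasi-split unitary group in $2n$ variables, with $\eta=1$, or in $2n+1$ variables, with $\eta=-1$. The general linear groups are now over $E$, and parameters are restricted to $W_E'$. ``Dual'' now means conjugate dual. For $Q$ we take the Asai representation $\As^\eta$ of $W_F'$, as in \cite[\S7]{GGP}. We read $\Jord(\sigma)$, (BA) and (L) accordingly.

\begin{theorem}
Under {\rm(BA)} and {\rm(L)}, the conclusions of Theorem~\ref{main} hold for unitary groups.
\end{theorem}

\begin{proof}
The description of $W$, formula \eqref{stab} and (P1)--(P4) remain valid, so the proof of Lemma~\ref{parity} is unchanged. For Lemmas~\ref{type} and \ref{dual} we use the following facts from \cite[\S\S3, 7, 8]{GGP}.

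For irreducible $U$, the space $\As^\eta(U)$ has a nonzero invariant exactly when $U$ is conjugate self-dual of sign $\eta$. Tensoring with $S_a$ multiplies the sign by $(-1)^{a-1}$. Since \cite{Hen2} includes the Asai $L$-functions, Lemma~\ref{type} follows as before.

The space $V$ carries a nondegenerate bilinear form $B$ with
\[
B(wv,\theta w\theta^{-1}v')=B(v,v')\quad(w\in W_E'),\qquad B(v',v)=-\eta B(v,\theta^2v').
\]
The group $S_\varphi$ consists of the isometries of $B$ commuting with $W_E'$, and $\hat{\mathfrak g}\cong\As^\eta(V)$ as a representation of $W_F'\times S_\varphi$. Formula \eqref{square} holds with $U_k\otimes U_l$ replaced by $\Ind_{W_E'}^{W_F'}(U_k\otimes U_l^\theta)$. For irreducible $U_k,U_l$, this has one invariant line if they are conjugate dual to each other, and no invariants otherwise. The computation of the weight spaces in Lemma~\ref{dual} is therefore the same. The map $g$ constructed there preserves $B$ on $V_i\times V_{-i}$ for $i>0$ by definition, and on $V_{-i}\times V_i$ because it commutes with $\theta^2$. So Lemma~\ref{dual} holds, and the proof of Theorem~\ref{main} applies as written.
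\end{proof}

\begin{thebibliography}{wwww}

\bibitem{Art1} J. Arthur, Unipotent automorphic representations: conjectures, {\it Ast\'erisque} {\bf 171--172} (1989), 13--71.

\bibitem{Art2} J. Arthur, {\it The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. {\bf 61}, 2013.

\bibitem{BG1} D. Ban and D. Goldberg, $R$-groups and parameters, {\it Pacific J. Math.} {\bf 255} (2012), 281--303; arXiv:1103.0043.

\bibitem{BG2} D. Ban and D. Goldberg, $R$-groups, elliptic representations, and parameters for $GSpin$ groups, arXiv:1301.2829.

\bibitem{BZ} D. Ban and Y. Zhang, Arthur $R$-groups, classical $R$-groups, and Aubert involutions for $SO(2n+1)$, {\it Compositio Math.} {\bf 141} (2005), 323--343.

\bibitem{GGP} W. T. Gan, B. Gross and D. Prasad, Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups, {\it Ast\'erisque} {\bf 346} (2012), 1--109.

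\bibitem{G1} D. Goldberg, Reducibility of induced representations for $Sp(2n)$ and $SO(n)$, {\it Amer. J. Math.} {\bf 116} (1994), 1101--1151.

\bibitem{G2} D. Goldberg, Reducibility for non-connected $p$-adic groups, with $G^0$ of prime index, {\it Canad. J. Math.} {\bf 47} (1995), 344--363.

\bibitem{G3} D. Goldberg, On dual $R$-groups for classical groups, in {\it On certain $L$-functions}, Clay Math. Proc. {\bf 13}, 2011.

\bibitem{GH} D. Goldberg and R. Herb, Some results on the admissible representations of non-connected reductive $p$-adic groups, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 30} (1997), 97--146.

\bibitem{HT} M. Harris and R. Taylor, {\it The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies {\bf 151}, 2001.

\bibitem{Hen1} G. Henniart, Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique, {\it Invent. Math.} {\bf 139} (2000), 439--455.

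\bibitem{Hen2} G. Henniart, Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique, {\it Int. Math. Res. Not.} (2010), 633--673.

\bibitem{Keys} C. D. Keys, $L$-indistinguishability and $R$-groups for quasi-split groups: unitary groups in even dimension, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 20} (1987), 31--64.

\bibitem{Moe} C. M\oe glin, Sur la classification des s\'eries discr\`etes des groupes classiques $p$-adiques: param\`etres de Langlands et exhaustivit\'e, {\it J. Eur. Math. Soc.} {\bf 4} (2002), 143--200.

\bibitem{MT} C. M\oe glin and M. Tadi\'c, Construction of discrete series for classical $p$-adic groups, {\it J. Amer. Math. Soc.} {\bf 15} (2002), 715--786.

\bibitem{Mok} C. P. Mok, Endoscopic classification of representations of quasi-split unitary groups, {\it Mem. Amer. Math. Soc.} {\bf 235} (2015), no. 1108.

\bibitem{Sh} F. Shahidi, Fourier transforms of intertwining operators and Plancherel measures for $GL(n)$, {\it Amer. J. Math.} {\bf 106} (1984), 67--111.

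\bibitem{Shel} D. Shelstad, $L$-indistinguishability for real groups, {\it Math. Ann.} {\bf 259} (1982), 385--430.

\bibitem{Sil1} A. Silberger, {\it Introduction to harmonic analysis on reductive $p$-adic groups}, Math. Notes {\bf 23}, Princeton University Press, 1979.

\bibitem{Sil2} A. Silberger, The Knapp--Stein dimension theorem for $p$-adic groups, {\it Proc. Amer. Math. Soc.} {\bf 68} (1978), 243--246.

\bibitem{Tad} M. Tadi\'c, On tempered and square integrable representations of classical $p$-adic groups, arXiv:1212.5307.

\bibitem{Wal} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra), {\it J. Inst. Math. Jussieu} {\bf 2} (2003), 235--333.

\bibitem{Zel} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 13} (1980), 165--210.

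\end{thebibliography}
\end{document}
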